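\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\secat{\mathsf{secat}}
\def\wgt{\mathrm{wgt}}
\def\Mwgt{\mathrm{Mwgt}}
\def\Swgt{\mathrm{Swgt}}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MUR}{MU_{\mathbb{R}}}
\newcommand{\BPR}{BP_{\mathbb{R}}}
\newcommand{\kR}{k_{\mathbb{R}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Sectional category of twistor bundles]{The growth of the sectional category of twistor bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sectional category of the twistor bundle $\C P^{2n+1}\to\Ha P^n$ is greater than $\sqrt n/34-1$, and that it is $o(n)$. The secondary module weight, which Grant showed to be sharp for $n=2$, equals $2$ for every $n\ge2$. The lower bound comes from actions of the quaternion group on Lubin--Tate spectra.
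\end{abstract}

\maketitle

\section{Introduction}

A fibration $q:E\to B$ has \emph{sectional category} $\secat(q)\le k$ if $B$ is a union of $k+1$ open sets over each of which $q$ has a section. For paracompact $B$, Schwarz \cite{Schwarz} showed that this happens exactly when the fibred join $q(k):E(k)\to B$ of $k+1$ copies of $q$ has a section.

Such a section induces a retraction of $q(k)^*$ in mod $p$ cohomology, and one obtains lower bounds by asking only for the retraction. The least $k$ for which a linear retraction exists is the \emph{weight} $\wgt(q;\F_p)$ \cite{FG}. Requiring it to commute with Steenrod operations gives the \emph{module weight} $\Mwgt(q;\F_p)$ of Iwase and Kono \cite{IK}. Requiring it to commute also with stable secondary operations gives the \emph{secondary module weight} $\Swgt(q;\F_p)$, recently introduced by Grant \cite{Grant}.

Grant's main example is the case $n=2$ of the \emph{twistor bundle}
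\[
S^2\longrightarrow \C P^{2n+1}\stackrel{q_n}{\longrightarrow}\Ha P^n .
\]
He proved \cite[Theorem 1.2]{Grant} that
\[
2=\secat(q_2)=\Swgt(q_2;\F_2)>\Mwgt(q_2;\F_2)=1>\wgt(q_2;\F_2)=0 .
\]
Since $\Ha P^n$ has Lusternik--Schnirelmann category $n$, this gives $2\le\secat(q_n)\le n$ for $n\ge2$. Computing $\secat(q_n)$ is a problem of Borsuk--Ulam type (Lemma \ref{lem:BU}). Bartsch's weak Borsuk--Ulam theorem for finite $p$-groups \cite{Bartsch}, applied to the quaternion group, therefore shows that $\secat(q_n)\to\infty$. That theorem rests on the Segal conjecture and gives no rate of growth.

In this paper we estimate the growth from both sides. Let $g(N)$ be the least $k\ge1$ such that every map of Adams--Novikov filtration at least $k$, from a finite spectrum of dimension at most $N$ to the $2$-local sphere, is null. Hopkins and Smith deduced from the nilpotence theorem that this \emph{vanishing curve} is sublinear; we recall the argument in Section \ref{sec:upper}.

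\begin{thm}\label{thm:main}
For every $n\ge 2$,
\[
\frac{\sqrt n}{34}-1<\secat(q_n)\le\sum_{1\le 2^j\le n}g(2^{j+2}),
\]
and the right-hand side is $o(n)$. If $i\ge3$ is odd and $n\ge 2^{2i+1}-2$, then $\secat(q_n)\ge\lfloor(2^i-1)/6\rfloor$.
\end{thm}

The lower bound is our main result. We do not determine the exact order of growth. However, the vanishing curve is expected to grow roughly like $\sqrt N$ (see \cite[Section 2]{Burklund}, where the conjecture is stated for maps out of spheres). By Theorem \ref{thm:main}, a bound $g(N)\le N^{1/2+o(1)}$ would show that our exponent $1/2$ is optimal, and $g(N)=O(\sqrt N)$ would show that only the constant can be improved.

None of this growth is visible to the three weights.

\begin{thm}\label{thm:weights}
For every $n\ge2$,
\[
\Swgt(q_n;\F_2)=2>\Mwgt(q_n;\F_2)=1>\wgt(q_n;\F_2)=0,
\]
and all three weights vanish at odd primes. Hence $\secat(q_n)-\Swgt(q_n;\F_p)>\sqrt n/34-3$ for every prime $p$.
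\end{thm}

A section of $q_n(k-1)$ is obstructed by the $k$th power of a stable cohomotopy Euler class. This power has Adams filtration at least $k$, so operations of bounded order cannot detect it for large $k$. We detect it instead in a Lubin--Tate spectrum of height $2i$, on which the quaternion group acts. The main inputs are the Real orientation of Hahn and Shi \cite{HS} and the calculations of Hu and Kriz \cite{HK}, which we review in Section \ref{sec:prelim}. We combine the Postnikov and Adams filtrations so that the quaternion group acts trivially on a certain page of the spectral sequence. The construction is a variant of the localized Adams spectral sequence \cite{MS}. The next page has gaps, analogous to those in \cite{HK,HHR}, and these keep the Euler class from being killed.

\section{Euler classes and Real oriented spectra}\label{sec:prelim}

The group $Sp(1)$ acts on $\Ha$ by multiplication and on $V=\operatorname{Im}\Ha$ by conjugation.

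\begin{lem}\label{lem:BU}
We have $\secat(q_n)<k$ if and only if there is an $Sp(1)$-map of unit spheres $S((n+1)\Ha)\to S(kV)$.
\end{lem}

\begin{proof}
Since $Sp(1)/U(1)=S(V)$, the bundle $q_n$ is associated to the principal bundle $S((n+1)\Ha)\to\Ha P^n$, with fibre $S(V)$. So $q_n(k-1)$ is the associated bundle with fibre $S(kV)$, and its sections are the maps in question.
\end{proof}

Put $G=Q_8\subset Sp(1)$, $Z=\{\pm1\}$ and $K=G/Z\cong(\Z/2)^2$. The action of $G$ on $V$ factors through $K$, and $V$ is the sum of the three non-trivial characters of $K$. Hence
\begin{equation}\label{eq:w3}
w_3(V)^k=(x_1x_2(x_1+x_2))^k\neq0\quad\text{in }H^*(K;\F_2)=\F_2[x_1,x_2].
\end{equation}

All equivariant spectra are meant in the Borel sense, as spectra with a group action. A representation $W$ has an Euler class $a_W:S^{-W}\to S^0$. Let $\sigma$ be the sign representation of $Z$, and put $\rho=1+\sigma$ and $a=a_\sigma$. For a $Z$-spectrum $Y$ we write $\pi_*Y$ for the underlying homotopy groups and $\pi_\star Y$ for the equivariant ones, so that $\pi_{p-M\sigma}Y=\pi_p(S^{M\sigma}\wedge Y)^{hZ}$. Let $H=H\F_2$ with trivial action, and let $I$ be the fibre of $S^0\to H$. Then
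\[
H_\star=\F_2[a,u^{\pm1}],\qquad |a|=-\sigma,\quad |u|=1-\sigma .
\]

Let $\MUR$ be the $2$-local Real bordism spectrum, and put $n_l=2^l-1$. The Real Brown--Peterson spectrum $\BPR$ is both a multiplicative retract and a quotient module of $\MUR$. The usual generators lift to classes $v_l\in\pi_{n_l\rho}\MUR$, with $v_0=2$, and $\BPR/(v_0,v_1,\ldots)=H$. Let $Q_l:H\to\Sigma^{n_l\rho+1}H$ be the Bockstein of $v_l$. We use the following facts from \cite{HK}.
\begin{enumerate}
\item[(R1)] The image of $v_l$ in $H_\star\MUR$ is zero.
\item[(R2)] $a^{2^{l+1}-1}v_l=0$.
\item[(R3)] $Q_lu^m=0$ if $2^{l+1}\mid m$, and $Q_lu^m=a^{2^{l+1}-1}u^{m-2^l}$ if $m\equiv2^l\bmod 2^{l+1}$.
\end{enumerate}
For $l\ge1$, (R3) is the image in $\kR(l)=\BPR/(v_j:j\ne l)$ of the differential $u^{2^l}\mapsto a^{2^{l+1}-1}v_l$ in the homotopy fixed point spectral sequence of $\BPR$.

Fix an odd integer $i\ge3$ and set
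\[
h=2i,\qquad s=2^i,\qquad d=s-1,\qquad r=n_h=d(s+1),\qquad \F=\F_{2^h}.
\]

\begin{prop}\label{prop:R}
There are an $E_\infty$-ring $R$ with $G$-action and a $Z$-equivariant homotopy ring map $\BPR\to R$ with the following properties.
\begin{enumerate}
\item[(a)] $\pi_*R$ is concentrated in even degrees, and $\pi_{j\rho}R\to\pi_{2j}R$ is onto for all $j$.
\item[(b)] The sequence $v_0,\ldots,v_{h-1}$ is regular in $\pi_*R$, and $v_h$ is a unit.
\item[(c)] The ideal $(v_0,\ldots,v_{h-1})$ is $G$-invariant, with quotient $\F[\beta^{\pm1}]$, where $|\beta|=2d$. The action of $G$ on the quotient is trivial.
\item[(d)] The image of $a_\Ha^{2r+1}$ in $R$ is $G$-equivariantly null.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathbf E$ be the Lubin--Tate spectrum of the Honda formal group of height $h$ over $\F$. The stabilizer group $\mathcal O_{\mathbb D}^\times$ acts on it by $E_\infty$-maps \cite{GH}, where $\mathbb D$ is a central division algebra of degree $h$ over $\Q_2$. As $i$ is odd, $\mathbb D$ is a tensor product of division algebras of degrees $2$ and $i$. The first is the algebra of Hamilton quaternions over $\Q_2$. The second contains the unramified extension of degree $i$, and hence the group $\mu$ of $d$th roots of unity. Thus $G\times\mu\subset\mathcal O_{\mathbb D}^\times$. Put $R=\mathbf E^{h\mu}$.

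Since $d$ is odd, $R$ is a $Z$-equivariant retract of $\mathbf E$, and $\pi_*R=(\pi_*\mathbf E)^\mu$. Hahn and Shi \cite[Theorem 1.9]{HS} show that $\pi_{j\rho-1}\mathbf E=0$ and $\pi_{j\rho}\mathbf E\cong\pi_{2j}\mathbf E$ for all $j$. The same then holds for $R$. This gives (a), and also a Real orientation of $R$ \cite[Section 3]{HM}.

For any orientation, (b) holds in $\pi_*\mathbf E$, and the quotient by $v_0,\ldots,v_{h-1}$ is a Laurent ring over $\F$ on a class of degree $2$. The stabilizer group acts on that class through a character $\mathcal O_{\mathbb D}^\times\to\F^\times$ with pro-$2$ kernel. This character is trivial on $G$ and faithful on $\mu$. Taking $\mu$-invariants gives (b) and (c).

For (d) we use the norm, as in \cite{DLS}. By (R2) and (b) we have $a^{2r+1}=0$ in $\pi_\star R$. Since $\operatorname{Ind}_Z^G\sigma=\Ha$, the multiplicative norm from $Z$ to $G$ takes this relation to $a_\Ha^{2r+1}=0$.
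\end{proof}

Our filtrations are decreasing and indexed by $\Z$ or $\frac14\Z$. The differential $d_t$ on the page $E_t$ lowers degree by $1$ and raises filtration by its \emph{length} $t$. We write $E_{t+}$ for the following page. Two standard constructions will be needed.

First, let $Y$ be an $\MUR$-module and $J$ a set of indices. For $l\in J$ take the tower
\[
\cdots\stackrel{v_l}{\longrightarrow}\Sigma^{2n_l\rho}\MUR\stackrel{v_l}{\longrightarrow}\Sigma^{n_l\rho}\MUR\stackrel{v_l}{\longrightarrow}\MUR,
\]
with its terms in filtrations $\ldots,2c_l,c_l,0$ for some $c_l>0$. The smash product over $\MUR$ of $Y$ and these towers is a \emph{Koszul tower}. Its associated graded is $Y/(v_l:l\in J)$ with a polynomial generator adjoined for each $l\in J$. By (R1), the maps in each factor become null, as module maps, after smashing with $H$.

Second, let $X^{j,e}$ ($j\in\Z$, $e\ge0$) be a bifiltered spectrum and let $c>0$. Its \emph{total filtration} by $j+ce$ is $\lambda\mapsto\hocolim_{j+ce\ge\lambda}X^{j,e}$. This is built from the filtered spectra $X_e=X^{\bullet,e}/X^{\bullet,e+1}$, shifted by $ce$. The attaching maps from $X_e$ to $X_{e+b}$ raise filtration by $bc$. Consequently
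\begin{equation}\label{eq:bifilt}
E_t=\bigoplus_eE_t(X_e)\qquad\text{for }t\le c .
\end{equation}
For $t<c$ the differentials are those of the summands, while $d_c$ has one further term, induced by the connecting maps $X_e\to\Sigma X_{e+1}$.

\section{Proof of Theorem \ref{thm:main}: the lower bound}

Our aim is to show that $a_V^k$ is nonzero in $R$ when $6k\le d$. For a $Z$-spectrum $Y$ with even homotopy groups and $M\in\Z$, define a filtered spectrum
\[
X_M(Y)^\lambda=\hocolim_{j+re\ge\lambda}\big(S^{M\sigma}\wedge\tau_{\ge2j}Y\wedge I^{\wedge e}\big)^{hZ}.
\]
Let $C(Y)$ be the sum over $M$ of the complexes $(E_r(X_M(Y)),d_r)$, and let $\cH(Y)$ be its homology. A class of degree $p$ in the $M$th summand is given the degree $p-M\sigma$. The class $a$ acts on these spectral sequences, preserving filtration. If $Y$ is a module over $\MUR$ or $R$, then classes in $\pi_{j\rho}$ of that ring also act, raising filtration by $j$.

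Writing $S^{4m\sigma}$ as $S^{m\Ha}$ makes $X_{4m}(R)$ a filtered $K$-spectrum. The class $a_\Ha$ gives $K$-maps $X_{4m}(R)\to X_{4m+4}(R)$, which induce multiplication by $a^4$.

Put $P=\BPR/(v_{h+1},v_{h+2},\ldots)$.

\begin{lem}\label{lem:page}
\begin{enumerate}
\item[(a)] The spectral sequence of $X_M(R)$ has no differentials of length strictly between $n_{h-1}$ and $r$. Its $E_r$-page is an $\F_2$-vector space concentrated in filtrations divisible by $d$.
\item[(b)] $K$ acts trivially on $E_r(X_{4m}(R))$.
\item[(c)] $\cH(R)\cong\F[\beta^{\pm1}]\otimes_{\F_2[v_h]}\cH(P)$, where $\beta$ has degree $d\rho$ and filtration $d$.
\item[(d)] $\cH(P)$ is the homology of the complex
\[
D=\Big(H_\star[y_0,\ldots,y_h],\ \sum_ly_lQ_l\Big),
\]
where $y_l$ has degree $n_l\rho$ and filtration $r$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be $\BPR$, $P$ or $R$. By \eqref{eq:bifilt} we may compute $E_r$ for each $e$ separately, using the tower $\tau_{\ge2\bullet}Y\wedge H\wedge I^{\wedge e}$.

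The Postnikov filtration of $\BPR$ is the Koszul tower on $v_1,v_2,\ldots$ with $c_l=n_l$. Its factors split after smashing with $H$. So for $Y=\BPR$ the spectral sequence is
\[
\F_2[v_1,v_2,\ldots]\otimes N_e\otimes\Lambda(t_1,t_2,\ldots),\qquad d_{n_l}=v_l\,\partial/\partial t_l,
\]
where $N_e=H_\star(\BPR\wedge I^{\wedge e})$ and $|t_l|=n_l\rho+1$. This description is additive, and tensor products are $a$-adically completed in each degree and filtration.

In all three cases $\pi_{2j}Y$ is torsion-free and $Z$ acts on it by $(-1)^j$. The first page is therefore $\pi_*Y/2\otimes N_e\otimes\Lambda(t_1,t_2,\ldots)$. We claim that for $1\le l\le h$ and $n_{l-1}<t\le n_l$, the $t$th page is
\[
\pi_*Y/(v_0,\ldots,v_{l-1})\otimes N_e\otimes\Lambda(t_l,t_{l+1},\ldots).
\]
Indeed, such a page is topologically generated over $\pi_*Y$ by classes coming from $\BPR$, and the differentials are linear over $\pi_*Y$ and $a$. So $d_t=0$ for $t<n_l$, and $d_{n_l}=v_l\,\partial/\partial t_l$. The claim follows by induction, since the $v_l$ form a regular sequence. Thus
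\[
C(Y)=\pi_*Y/(v_0,\ldots,v_{h-1})\otimes\bigoplus_eL_e,\qquad L_e=N_e\otimes\Lambda(t_h,t_{h+1},\ldots),
\]
with $L_e$ in filtration $re$. This proves (a), since $d$ divides $r$.

Each element of $G$ acts on $S^{m\Ha}$ by a map which is $Z$-homotopic to the identity, because $Sp(1)$ is connected. On the first page it therefore acts only through the factor $\pi_*R/2$. Now (b) follows from Proposition \ref{prop:R}(c).

In $C(\BPR)$ the differential takes $L_e$ into $v_hL_e\oplus L_{e+1}$. By naturality and linearity, the same formula determines the differentials of $C(P)$ and $C(R)$. So $C(R)=\F[\beta^{\pm1}]\otimes_{\F_2[v_h]}C(P)$, and (c) follows by flatness.

Since $P=\tau_{\ge0}P$, the Adams tower $P\wedge I^{\wedge\bullet}$ gives a chain map from its first page $H_\star(P\wedge I^{\wedge\bullet})$ to $C(P)$. Filter both complexes by $e$; in each filtration only finitely many $e$ occur. The homology of $\F_2[v_h]\otimes L_e$ under $v_h\,\partial/\partial t_h$ is $N_e\otimes\Lambda(t_{h+1},\ldots)$, which is $H_\star(P\wedge I^{\wedge e})$ by (R1). So the chain map is a quasi-isomorphism, and $\cH(P)$ is the $E_2$-term of any $H$-Adams resolution of the $Z$-spectrum $P$. The Koszul tower of $P$ on $v_0,\ldots,v_h$, with all $c_l=1$, is such a resolution: its layers are wedges of suspensions of $H$, and its maps become null after smashing with $H$. Its first page is $D$, which proves (d).
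\end{proof}

Set $c=r-d/4$, so that $4c/d=4s+3$. To a class of degree $p-M\sigma$ and filtration $\lambda$ we assign the \emph{index}
\[
\kappa=\frac4d(\lambda+cp).
\]
On $C(R)$ this is an integer, and multiplication by $a$ preserves it.

\begin{lem}\label{lem:gap}
\begin{enumerate}
\item[(a)] $\cH(R)$ vanishes wherever
\[
-2^{h+1}<\kappa<0\qquad\text{and}\qquad 2^{h+1}-3\le M-\kappa\le2^{h+1}-1 .
\]
\item[(b)] For $0\le M\le2r$, the class $a^M\cdot1$ is nonzero in $\cH(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le l\le h+1$ let $D_l=\F_2[a,u^{\pm2^l}][y_l,\ldots,y_h]$. This is a subcomplex of $D=D_0$, by (R3) and because $Q_j$ lowers the exponent of $u$ by $2^j$. For $l\le h$, the complex $D_l/D_{l+1}$ has the subcomplex $A_l=y_lD_{l+1}[y_l]$, with quotient $u^{2^l}D_{l+1}[y_l]$. By (R3), the component $y_lQ_l$ of the differential from the quotient to $A_l$ is $a^{2^{l+1}-1}$ times a bijection. Hence $D_l/D_{l+1}$ is quasi-isomorphic to $A_l/a^{2^{l+1}-1}$.

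The complex $D_{h+1}$ lies in filtration $0$. On the other hand $v_h$ is invertible on $\cH(R)$, so $\cH(R)$ is generated over $\F[\beta^{\pm1}]$ by classes of $\cH(P)$ of positive filtration. It follows that a nonzero homogeneous class in $\cH(R)$ has the degree and filtration of a monomial
\[
a^xu^my_l^{e_l}\cdots y_h^{e_h}\beta^j,\qquad 0\le l\le h,\quad 0\le x\le2^{l+1}-2,\quad 2^{l+1}\mid m .
\]
The quantity $\delta=M-\kappa$ is additive on monomials, with
\[
\delta(a)=1,\quad\delta(u)=-2(2s+1),\quad\delta(y_l)=-2^{l+2}(s+1),\quad\delta(\beta)=-2^{h+2}.
\]
So our monomial has $\delta\equiv x\bmod2^{l+2}$.

Suppose that $2^{h+1}-3\le\delta\le2^{h+1}-1$. If $l<h$, then $x\ge2^{l+2}-3>2^{l+1}-2$, which is impossible. So $l=h$ and $\delta=x$. We may replace $y_h$ by $\beta^{s+1}$, which has the same degree and filtration. Writing $m=2^{h+1}z$, the equation $\delta=x$ then gives $j=-(2s+1)z$. Therefore
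\[
\kappa=M-x=m-jd=\big(2^{h+1}+(2s+1)d\big)z,
\]
which does not lie strictly between $-2^{h+1}$ and $0$. This proves (a).

For (b) it suffices, by Lemma \ref{lem:page}(c), to show that $a^Mv_h^N\ne0$ in $\cH(P)$ for all $N\ge0$. We map $P$ to $\kR(h)$, whose Postnikov layers are $\Sigma^{Nr\rho}H$ in filtration $Nr$. The $E_r$-page of this Postnikov tower is $H_\star[v_h]$. It maps by a quasi-isomorphism to
\[
C(\kR(h))=\F_2[v_h]\otimes H_\star(H\wedge I^{\wedge\bullet}),
\]
as one sees by filtering by powers of $v_h$, since the Adams resolution of $H$ splits. In $H_\star[v_h]$, the class $a^Mv_h^N$ can only be hit by $zv_h^{N-1}$ with $z\in H_{r\rho+1-M\sigma}$. This degree has virtual dimension $2r+1-M>0$, so $z=0$.
\end{proof}

We now bring in the group $K$. Give $EK=S^\infty\times S^\infty$ the product of the antipodal cell structures, and fix $k\ge1$. For $m\ge0$ consider the bifiltered spectrum
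\[
(\lambda,b)\longmapsto\operatorname{Map}_K\big(EK/EK^{(b-1)}\wedge S^{-kV},\,X_{4m}(R)^\lambda\big),
\]
where $EK/EK^{(-1)}=EK_+$. Let $\cE(m)$ be the spectral sequence of its total filtration by $\lambda+cb$.

\begin{lem}\label{lem:total}
The page $\cE_{r+}(m)$ is $H^*(K;\F_2)\otimes\cH(R)_{*-4m\sigma}$, and the map $\cE_{r+}(m)\to\cE_{r+}(m+1)$ is multiplication by $a^4$.
\end{lem}

\begin{proof}
We have $n_{h-1}<c<r$. By \eqref{eq:bifilt} and Lemma \ref{lem:page}(a), $\cE_c(m)$ is the cellular cochain complex of $BK$ with coefficients in $E_r(X_{4m}(R))$. The coefficients are a trivial $\F_2[K]$-module by Lemma \ref{lem:page}(b), so the coboundary $d_c$ is zero. All filtrations on this page are multiples of $d/4$. Hence
\[
\cE_r(m)=H^*(K;\F_2)\otimes E_r(X_{4m}(R)),
\]
and it remains to show that the differential on this page is $1\otimes d_r$.

Let $x$ be a nonzero class in bifiltration $(\lambda,b)$. Truncate the bifiltered spectrum by discarding all layers with first index below $\lambda-n_{h-1}$ or second index below $b$. The truncation maps to the original. This map is an isomorphism on the $c$th page in bifiltrations $\ge(\lambda,b)$, since all earlier differentials have length at most $n_{h-1}$. So $x$ lifts to the truncation, and $d_cx=0$ there.

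In the truncation, a differential on $x$ of length $t$, with $c<t\le r$, takes values in the bifiltrations $(\lambda+t-cb',\,b+b')$ with $b'\ge0$. Those with $b'\ge2$ have been discarded, because $2c-r>n_{h-1}$. The one with $b'=1$ is zero, because $0<t-c<d$. Only $b'=0$ remains, and projection to the $b$th cellular layer identifies the differential with $1\otimes d_t$.
\end{proof}

\begin{prop}\label{prop:euler}
If $6k\le d$, then the $G$-map $S^{-kV}\stackrel{a_V^k}{\longrightarrow}S^0\longrightarrow R$ is not null.
\end{prop}

\begin{proof}
The $K$-map $a_V^k$ factors through $EK/EK^{(3k-1)}\wedge S^{-kV}$. On the $3k$-cells it gives a cocycle representing the Euler class of $kV$. Composing with the unit $S^0\to X_{4m}(R)^0$, we obtain a homotopy class of degree $0$ and total filtration $3kc$. It is represented by
\[
\epsilon_m=w_3(V)^k\otimes a^{4m}\in\cE_{r+}(m).
\]
By \eqref{eq:w3} and Lemma \ref{lem:gap}(b), $\epsilon_m\ne0$ for $0\le m\le m_0:=2^{h-1}-1$.

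A class in $H^b(K;\F_2)\otimes\cH(R)_{p-4m\sigma}$ has total degree $p+3k-b$. If this degree is $1$ and the second factor has index $\kappa$, then the total filtration is $d\kappa/4+(3k-1)c$. So a differential from index $\kappa$ to $\epsilon_m$ has length
\[
\ell(\kappa)=c-d\kappa/4 .
\]
Note that $\ell$ is decreasing and that $\ell(-1)=r$.

Suppose that the map in the statement is null. Put $\kappa_m=4m+1-2^{h+1}$. We claim that
\begin{equation}\label{eq:claim}
\epsilon_m=0\ \text{ in }\ \cE_{\ell(\kappa_m)+}(m)\qquad\text{for }0\le m\le m_0 .
\end{equation}
Since $S^{-kV}$ is $(-3k)$-connective, the map is already null in $\tau_{\ge-4k}R$. Our homotopy class therefore dies in bifiltration $(-2k,0)$. So $\epsilon_0$ is killed by a differential of length at most
\[
3kc+2k\le3kr\le dr/2\le\ell(\kappa_0).
\]
This proves \eqref{eq:claim} for $m=0$.

Assume \eqref{eq:claim} for some $m<m_0$. By Lemma \ref{lem:gap}(a) with $M=4m$, the page $\cE_{r+}(m)$ is zero in indices $\kappa_m$, $\kappa_m+1$ and $\kappa_m+2$. So on the page $\ell(\kappa_m+3)$, the class $\epsilon_m$ is the boundary of a class $z$ of index $\kappa_m+3$, possibly zero. By Lemma \ref{lem:gap}(a) with $M=4m+1$, multiplication by $a$ annihilates $\cH(R)_{*-4m\sigma}$ in this index. Hence $z$ maps to zero in $\cE(m+1)$, and $\epsilon_{m+1}$ is already zero on that page. Since $\kappa_m+4=\kappa_{m+1}$, this is \eqref{eq:claim} for $m+1$.

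Finally $\kappa_{m_0}=-3$, and $\cE_{r+}(m_0)$ is zero in indices $-3$ and $-2$ by Lemma \ref{lem:gap}(a). So $\epsilon_{m_0}=0$ in $\cE_{\ell(-1)+}(m_0)=\cE_{r+}(m_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}]
Let $n\ge2^{2i+1}-2=2r$ and put $k=\secat(q_n)+1$. The unreduced suspension of the map in Lemma \ref{lem:BU} is a $G$-map $S^{(n+1)\Ha}\to S^{kV}$ under $S^0$. So $a_V^k$ is a multiple of $a_\Ha^{n+1}$, and it is null in $R$ by Proposition \ref{prop:R}(d). Proposition \ref{prop:euler} now gives $6k>2^i-1$. This is the last assertion of the theorem.

For $n\ge128$, choose the largest odd $i$ with $2^{2i+1}\le n$. Then $i\ge3$ and $n<2^{2i+5}$, so
\[
\secat(q_n)+1\ge\frac{2^i}{6}>\frac{\sqrt n}{6\sqrt{32}}>\frac{\sqrt n}{34}.
\]
For $n<128$ the asserted lower bound is negative.
\end{proof}

\begin{rem}
It is essential that $G$ is non-abelian. Every abelian subgroup of $Sp(1)$ fixes a nonzero vector of $V$, so $a_V$ restricts to zero on it.
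\end{rem}

\section{Proof of Theorem \ref{thm:main}: the upper bound}\label{sec:upper}

We use the same letter for a representation $W$ of $Sp(1)$ and the associated vector bundle over $\Ha P^n$. The class $a_W$ becomes the stable cohomotopy Euler class $(\Ha P^n)^{-W}\to S^0$.

\begin{lem}\label{lem:filt}
Over $\Ha P^n$, the class $a_V^k$ is $2$-primary torsion for $k\ge1$. Its Adams--Novikov filtration and its mod $2$ Adams filtration are both at least $k$.
\end{lem}

\begin{proof}
Consider the fibrewise cofibre sequence $S(V)_+\to S^0\to S^V$. The composite of the transfer $S^0\to S(V)_+$ with the first map has degree $\chi(S^2)=2$ on each fibre. So after inverting $2$ the first map has a stable section, and $a_V=0$.

The Thom spectrum $(\Ha P^n)^{-V}$ has cells only in odd dimensions. Hence $a_V$ is zero in $MU$-cohomology and in mod $2$ cohomology. It thus has positive filtration in both senses, and filtrations add under products.
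\end{proof}

The passage from the stable Euler class to sections uses the following standard fact \cite[Part II, Section 4]{CJ}. A vector bundle of rank $N$ over a finite complex of dimension less than $2(N-1)$ has a nowhere zero section if its stable cohomotopy Euler class vanishes. For small $k$ the bundle $kV$ lies far outside this range, so we proceed by doubling. Put $\gamma(m)=\secat(q_{m-1})+1$.

\begin{lem}\label{lem:double}
For $m\ge1$ we have $\gamma(2m)\le\gamma(m)+g(4m)$.
\end{lem}

\begin{proof}
Let $k=g(4m)$. Over $\Ha P^{m-1}$ we have $a_V^k=0$ by Lemma \ref{lem:filt}, and $a_\Ha^m=0$ because $m\Ha$ has a nowhere zero section. The space $\Ha P^{2m-1}$ is the union of two open sets, each of which deforms onto a linear $\Ha P^{m-1}$. So the product $a_\Ha^ma_V^k$ vanishes over $\Ha P^{2m-1}$. Since $8m-4<2(4m+3k-1)$, we obtain an $Sp(1)$-map
\[
S(2m\Ha)\longrightarrow S(m\Ha\oplus kV)=S(m\Ha)*S(kV).
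\]
By Lemma \ref{lem:BU}, the target maps to $S(\gamma(m)V)*S(kV)=S((\gamma(m)+k)V)$.
\end{proof}

The function $\gamma$ is non-decreasing and $\gamma(1)=1$. Applying Lemma \ref{lem:double} to the powers $m=2^j\le n$ gives the upper bound in Theorem \ref{thm:main}.

This bound is $o(n)$ provided that $g(N)=o(N)$, which is the observation of Hopkins and Smith. We recall its proof. Given $\varepsilon>0$, there is a finite spectrum $F$ with nonzero torsion-free homology whose Adams--Novikov $E_2$-term has a vanishing line of slope $\varepsilon$ \cite[Section 4]{DHS}. By the Landweber filtration theorem, the same line works for $F\wedge W$ for every connective finite spectrum $W$. Having such a uniform line at some fixed page is a generic property of $F$ \cite[Theorem 1.2]{HPS}. By the thick subcategory theorem \cite{HoSm}, it therefore holds for the $2$-local sphere. Take $W$ to be the $N$-fold suspension of the dual of a finite spectrum of dimension at most $N$. This gives $g(N)\le\varepsilon N+O_\varepsilon(1)$, and completes the proof of Theorem \ref{thm:main}. \qed

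\section{Proof of Theorem \ref{thm:weights}}

As in the proof of Lemma \ref{lem:filt}, $q_n$ has a stable section after inverting $2$. The induced retraction commutes with all stable operations, so the weights vanish at odd primes. From now on coefficients lie in $\F_2$, and $y$ generates $H^4(\Ha P^n)$.

The lower bounds come from \cite{Grant}. The map $q_n^*$ is injective, so $\wgt(q_n;\F_2)=0$. The class $q_n^*y$ lies in the image of $Sq^2$ while $H^2(\Ha P^n)=0$, so $\Mwgt(q_n;\F_2)\ge1$.

Let $\Phi$ be the secondary operation based on $Sq^3Sq^1+Sq^2Sq^2=0$. For $n=2$, the proof of \cite[Lemma 3.3]{Grant} shows that $\Phi$ takes the generator of $H^5(E(1))$ to $q_n(1)^*y^2$, with zero indeterminacy. The same holds for all $n\ge2$, because restricting $E(1)$ to $\Ha P^2$ is a cohomology isomorphism in degrees at most $11$. Since $H^5(\Ha P^n)=H^6(\Ha P^n)=0$, no retraction of $q_n(1)^*$ commutes with $\Phi$. Thus $\Swgt(q_n;\F_2)\ge2$.

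For the upper bounds, let $T_k$ be the cofibre of $I^{\wedge k}\to S^0$. Fix $k\ge1$, and write $B$ and $E$ for the suspension spectra of $\Ha P^n_+$ and $E(k)_+$. By Lemma \ref{lem:filt}, the image of $a_V^{k+1}$ in $T_{k+1}$ is null. So the unit $S^0\to T_{k+1}$ lifts fibrewise to $S((k+1)V)_+\wedge T_{k+1}$. Passing to total spaces gives a map
\[
f:B\longrightarrow E\wedge T_{k+1}
\]
which lifts the unit map $B\to B\wedge T_{k+1}$.

Given $x:E\to\Sigma^jH$, choose an extension $\tilde x$ over $E\wedge T_k$, and let $f^\sharp x$ be the composite
\[
B\stackrel{f}{\longrightarrow}E\wedge T_{k+1}\longrightarrow E\wedge T_k\stackrel{\tilde x}{\longrightarrow}\Sigma^jH .
\]
Two extensions differ by a class coming from $E\wedge\Sigma I^{\wedge k}$. Such a class vanishes on $E\wedge T_{k+1}$, because $I^{\wedge(k+1)}\to I^{\wedge k}$ is zero in cohomology. So $f^\sharp$ is well defined. It follows that $f^\sharp$ is additive, commutes with Steenrod operations, and is a retraction of $q_n(k)^*$. Taking $k=1$ gives $\Mwgt(q_n;\F_2)\le1$.

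Now take $k=2$. A stable secondary operation is given by a cohomology class $\phi$ on the fibre $U$ of a map between mod $2$ generalized Eilenberg--MacLane spectra. Its values on $x$ are the classes $\phi\circ x'$, where $x':E\to U$ lifts $x$. Any such $x'$ vanishes on $E\wedge I^{\wedge2}$, since $E\wedge I^{\wedge2}\to E$ is a composite of two maps which are zero in cohomology. So $x'$ extends over $E\wedge T_2$. Composing with $f$ gives a map $x'':B\to U$ which lifts $f^\sharp x$ and satisfies $\phi\circ x''=f^\sharp(\phi\circ x')$. Hence $f^\sharp$ commutes with all stable secondary operations, and $\Swgt(q_n;\F_2)\le2$.

The final assertion of the theorem follows from Theorem \ref{thm:main}. \qed

\end{document}
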